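\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Div}{div}

\title[Fractional Ornstein-Uhlenbeck semigroups]{A short proof of the Gevrey smoothing of fractional Ornstein-Uhlenbeck semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional Ornstein-Uhlenbeck operators, Gevrey regularity, Kalman rank condition, Cayley-Hamilton theorem}
\subjclass[2020]{35B65, 47D06, 35H10}

\begin{document}

\begin{abstract}
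We give a short and self-contained proof of the anisotropic Gevrey estimates of Alphonse and Bernier for fractional Ornstein-Uhlenbeck semigroups on $L^2(\mathbb R^n)$. The symbol that governs the smoothing is an integral along a curve which, by the Cayley-Hamilton theorem, solves a linear differential equation with bounded coefficients. One compactness argument on the Cauchy data of this equation then gives all the powers of time, for every order of diffusion. No Gramian estimate, Taylor remainder or adapted decomposition of the space is needed. We also give a short proof of the explicit formula for the semigroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix a real number $s>0$ and two real $n\times n$ matrices $B$ and $Q$, the second one being symmetric and positive semidefinite. This note is about the fractional Ornstein-Uhlenbeck operator
\begin{equation}\label{eq:P}
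	\mathcal P = a(D_x) + \langle Bx,\nabla_x\rangle,\qquad a(\xi) = \frac12\vert Q^{\frac12}\xi\vert^{2s},
\end{equation}
taken in the sense of tempered distributions, on its maximal domain
\begin{equation}\label{eq:dom}
	D(\mathcal P) = \big\{u\in L^2(\mathbb R^n) : \mathcal Pu\in L^2(\mathbb R^n)\big\}.
\end{equation}
The Fourier multiplier $a(D_x)$ is the operator written $\frac12\Tr^s(-Q\nabla_x^2)$ in \cite{AB}. It diffuses only along the range of $Q^{\frac12}$, and the drift carries its effect to the larger spaces
\begin{equation}\label{eq:Vk}
	V_k = \Ran(Q^{\frac12}) + \Ran(BQ^{\frac12}) + \ldots + \Ran(B^kQ^{\frac12}),\qquad 0\le k\le n-1.
\end{equation}
We write $\mathbb P_k$ for the orthogonal projection onto $V_k$. The Kalman rank condition is the equality $V_{n-1}=\mathbb R^n$. When it holds, $r$ denotes the least integer such that $V_r=\mathbb R^n$, or equivalently such that $\bigcap_{j=0}^r\Ker(Q^{\frac12}(B^T)^j) = \{0\}$.

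The model case is the fractional Kolmogorov operator $v\cdot\nabla_x+(-\Delta_v)^s$ of kinetic theory, whose Gevrey smoothing is due to Y. Morimoto and C.-J. Xu \cite{MX}. P. Alphonse and J. Bernier \cite{AB} treated all pairs $(B,Q)$ satisfying the Kalman rank condition, and used their estimates to obtain null-controllability results and subelliptic inequalities. Our aim is to prove their main theorem by a simpler argument.

\subsection{Regularizing effects}
The evolution is described by the nonnegative symbols
\begin{equation}\label{eq:at}
	a_t(\xi) = \int_0^ta(e^{\tau B^T}\xi)\ d\tau = \frac t2\int_0^1\vert Q^{\frac12}e^{\alpha tB^T}\xi\vert^{2s}\ d\alpha,\qquad t\geq0,\ \xi\in\mathbb R^n.
\end{equation}
The first statement is \cite{AB} (Theorem 1.1). We prove it again, so that nothing below depends on that paper.

\begin{thm}\label{thm:formula}
The operator $-\mathcal P$, with the domain \eqref{eq:dom}, is the generator of a strongly continuous semigroup $(e^{-t\mathcal P})_{t\geq0}$ on $L^2(\mathbb R^n)$, and for all $t\geq0$ and $u\in L^2(\mathbb R^n)$,
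$$\widehat{e^{-t\mathcal P}u}(\xi) = e^{-a_t(\xi)}\,e^{\Tr(B)t}\,\widehat u(e^{tB^T}\xi).$$
\end{thm}

The second one is the smoothing estimate itself.

\begin{thm}\label{thm:main}
There is a constant $C>1$, depending only on $s$, $B$ and $Q$, such that for all $k\in\{0,\ldots,n-1\}$, $q>0$, $0<t\le1$ and $u\in L^2(\mathbb R^n)$,
\begin{equation}\label{eq:main}
	\Vert\langle\mathbb P_kD_x\rangle^qe^{-t\mathcal P}u\Vert_{L^2(\mathbb R^n)}
	\le\frac{C^{1+q}}{t^{q(\frac1{2s}+k)}}\ e^{\frac12\Tr(B)t}\ q^{\frac q{2s}}\ \Vert u\Vert_{L^2(\mathbb R^n)}.
\end{equation}
Under the Kalman rank condition, $\mathbb P_r$ is the identity, so the case $k=r$ of \eqref{eq:main} bounds the norm of $\langle D_x\rangle^qe^{-t\mathcal P}u$.
\end{thm}

This contains \cite{AB} (Theorem 1.2), where the Kalman rank condition is assumed and $t$ is smaller than some $t_0<1$. That the rank condition can be dropped was shown by P. Alphonse in \cite{A}. What is new here is the proof, which we now compare with the earlier ones.

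Everything rests on a lower bound for $a_t$. In \cite{AB}, this takes two steps. The case $s=1$ comes from an estimate of A. Lunardi \cite{L} (Lemma 3.1) on the controllability Gramian. The $L^2$ and $L^{2s}$ means of the curve
$$g(\alpha) = Q^{\frac12}e^{\alpha tB^T}\xi,\qquad 0\le\alpha\le1,$$
are then compared in \cite{AB} (Proposition 3.6). For this, $g$ is replaced by a Taylor polynomial, the rank condition bounds this polynomial from below, and the remainder is absorbed for small $t$. The proof in \cite{A} establishes its own Gramian bound and keeps the same two steps. Related short-time bounds are obtained with dilations adapted to the spaces $V_k$. We refer to \cite{HMP} for nonlocal operators whose drift is homogeneous under these dilations, to \cite{M} (Section 1.2) for a proof of the theorem of T. Seidman and J. Yong \cite{SY} on the cost of fast controls, and to \cite{TZ} for precise expansions of the Gramian.

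We do not approximate the curve $g$. It solves exactly a linear differential equation of order $n$, whose coefficients stay bounded for $0<t\le 1$, and its Cauchy data are the vectors $t^jQ^{\frac12}(B^T)^j\xi$. It is therefore enough to know that such a solution cannot be small on $[0,1]$ unless its Cauchy data are small. The point is to use compactness on the unit sphere of Cauchy data, and not on the unit sphere of frequencies, where the rate of vanishing of $a_t(\xi)$ as $t\to0^+$ depends on $\xi$. Both steps above are replaced by this one, and the rank condition plays no role.

\begin{rk}
The ingredients are classical. That the output of a linear system solves the equation given by the characteristic polynomial is standard in control theory, see e.g. \cite{K}. Lemma \ref{lem:ode} below is a soft inequality of Markov-Nikolskii type for exponential sums, for which much finer results exist, see \cite{BE,E}. The rescaling $\tau=\alpha t$ and the use of compactness and homogeneity already appear in \cite{AB} (Lemmas 3.4 and 3.5), where they settle the case of a nilpotent matrix $B$, for which $g$ is a polynomial. We let the coefficients of the equation vary in a compact set as well, and this covers every $B$. To our knowledge, Theorem \ref{thm:main} has not been derived in this way before.
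\end{rk}

\begin{rk}
In \cite{AB} (Section 2), Theorem \ref{thm:formula} is obtained by showing that the Schwartz space is a core, through commutator estimates, then computing the adjoint and applying the Lumer-Phillips theorem. We start from the formula, found there by the method of characteristics, and identify its generator with the product rule on balls of the frequency space. No core is needed.
\end{rk}

\subsubsection*{Outline of the work}
Section \ref{sec:semigroup} proves Theorem \ref{thm:formula}. Section \ref{sec:gevrey} proves Theorem \ref{thm:main}, and can be read first by anyone who accepts the explicit formula.

\subsubsection*{Notations}
\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*,parsep=2pt,itemsep=0pt,topsep=2pt]
\item On $\mathbb R^n$, $\langle\cdot,\cdot\rangle$ and $\vert\cdot\vert$ are the Euclidean scalar product and norm, and $\langle\xi\rangle = (1+\vert\xi\vert^2)^{\frac12}$. Matrices carry the operator norm $\Vert\cdot\Vert$.
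\item The Fourier transform is $\widehat u(\xi) = \int e^{-i\langle x,\xi\rangle}u(x)\,dx$, and $F(D_x)$ is the multiplier with symbol $F$.
\item The action of a distribution $f$ on a test function $\varphi$ is written $(f,\varphi)$.
\end{enumerate}

\section{Fractional Ornstein-Uhlenbeck semigroups}\label{sec:semigroup}

We prove Theorem \ref{thm:formula}, working in the frequency variable. For $u\in L^2(\mathbb R^n)$, we have
\begin{equation}\label{eq:FP}
	-\widehat{\mathcal Pu} = X\widehat u - a\widehat u,\qquad\text{where}\quad Xf = \Div_\xi(f\,B^T\xi).
\end{equation}
Define
$$U_tf = e^{\Tr(B)t}f(e^{tB^T}\cdot)\qquad\text{and}\qquad S_tf = e^{-a_t}U_tf.$$
By \eqref{eq:FP}, we have to show that $(S_t)_{t\geq0}$ is a strongly continuous semigroup on $L^2(\mathbb R^n)$ whose generator is $X-a$, with domain $\{f\in L^2(\mathbb R^n) : Xf-af\in L^2(\mathbb R^n)\}$.

\subsection{The semigroup}
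A change of variables gives
\begin{equation}\label{eq:U}
	\Vert U_tf\Vert_{L^2(\mathbb R^n)} = e^{\frac12\Tr(B)t}\Vert f\Vert_{L^2(\mathbb R^n)}.
\end{equation}
The group $(U_t)_{t\in\mathbb R}$ is strongly continuous on $L^2(\mathbb R^n)$, by \eqref{eq:U} and the density of compactly supported continuous functions. The identity $a_{t+\tau}(\xi) = a_t(\xi)+a_\tau(e^{tB^T}\xi)$ gives $S_tS_\tau = S_{t+\tau}$. Since $a_t\geq0$, dominated convergence shows that
$$S_tf-f = e^{-a_t}(U_tf-f)+(e^{-a_t}-1)f\longrightarrow0\quad\text{in $L^2(\mathbb R^n)$ as $t\to0^+$}.$$
Thus $(S_t)_{t\geq0}$ is a strongly continuous semigroup. Let $A$ be its generator.

\subsection{The generator}
Let $f\in L^2(\mathbb R^n)$ and $\varphi\in C_0^\infty(\mathbb R^n)$. The function $\varphi_t = \varphi(e^{-tB^T}\cdot)$ satisfies $\partial_t\varphi_t = -\langle B^T\xi,\nabla_\xi\varphi_t\rangle$, so that
\begin{equation}\label{eq:chain}
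	\frac d{dt}(U_tf,\varphi) = \frac d{dt}(f,\varphi_t) = (Xf,\varphi_t).
\end{equation}

\noindent\textbf{1.} As $t\to0^+$, $(e^{-a_t}-1)/t$ tends to $-a$ locally uniformly. Together with \eqref{eq:chain} at $t=0$, this gives
$$\frac{S_tf-f}t = \frac{U_tf-f}t+\frac{e^{-a_t}-1}t\,U_tf\longrightarrow Xf-af\quad\text{in $\mathcal D'(\mathbb R^n)$}.$$
Hence, if $f\in D(A)$, then $Xf-af = Af\in L^2(\mathbb R^n)$.

\medskip

\noindent\textbf{2.} Conversely, assume that $h = Xf-af$ belongs to $L^2(\mathbb R^n)$, and let $K$ be a closed ball. The distribution $Xf = h+af$ is then in $L^2_{\mathrm{loc}}(\mathbb R^n)$. For bounded $t$, the restriction of $U_tXf$ to $K$ depends only on the restriction of $Xf$ to a fixed larger ball, so $t\mapsto U_tXf$ is continuous with values in $L^2(K)$. Since $(Xf,\varphi_t) = (U_tXf,\varphi)$, integrating \eqref{eq:chain} shows that $t\mapsto U_tf$ is $C^1$ with values in $L^2(K)$, with derivative $U_tXf$. Moreover, $t\mapsto e^{-a_t}$ is $C^1$ with values in $C^0(K)$. The product rule gives
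$$\frac d{dt}S_tf = e^{-a_t}\big(U_tXf-a(e^{tB^T}\cdot)\,U_tf\big) = e^{-a_t}U_t(Xf-af) = S_th\quad\text{in $L^2(K)$}.$$
As $K$ is arbitrary, $S_tf-f = \int_0^tS_\tau h\,d\tau$ in $L^2(\mathbb R^n)$. Dividing by $t$ and letting $t\to0^+$, we get $f\in D(A)$ and $Af=h$. Theorem \ref{thm:formula} is proved.

\section{Gevrey regularizing effects}\label{sec:gevrey}

\subsection{A lemma on differential equations}
The constant in the following lemma is uniform with respect to the equation. The exponent $p$ is allowed to be smaller than $1$.

\begin{lem}\label{lem:ode}
Let $p>0$ and $M\geq0$. There is a constant $c_0 = c_0(n,p,M)>0$ such that every solution $g:\mathbb R\to\mathbb R^n$ of an equation
\begin{equation}\label{eq:ode}
	g^{(n)} = \sum_{j=0}^{n-1}b_j\,g^{(j)},\qquad b=(b_0,\ldots,b_{n-1})\in[-M,M]^n,
\end{equation}
satisfies
$$\int_0^1\vert g(\alpha)\vert^p\ d\alpha\geq c_0\max_{0\le j\le n-1}\vert g^{(j)}(0)\vert^p.$$
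\end{lem}

\begin{proof}
For $y = (y_0,\ldots,y_{n-1})\in(\mathbb R^n)^n$, let $g_{b,y}$ be the solution of \eqref{eq:ode} with $g^{(j)}(0) = y_j$ for $0\le j\le n-1$. The vector $g_{b,y}(\alpha)$ is the first block of $e^{\alpha C_b}y$, where $C_b$ is the companion matrix of \eqref{eq:ode}, so it is linear in $y$ and continuous in $(\alpha,b,y)$. Hence $(b,y)\mapsto\int_0^1\vert g_{b,y}\vert^p$ is continuous on the compact set
$$[-M,M]^n\times\big\{y : \max_j\vert y_j\vert = 1\big\}.$$
It has no zero there, because $g_{b,y}=0$ on $[0,1]$ forces $y=0$. Its minimum $c_0$ is thus positive, and the lemma follows by homogeneity in $y$.
\end{proof}

\subsection{Study of the symbol $a_t$}
All the powers of $t$ in Theorem \ref{thm:main} come from the next estimate.

\begin{prop}\label{prop:symbol}
There is a constant $c>0$ such that for all $k\in\{0,\ldots,n-1\}$, $0<t\le1$ and $\xi\in\mathbb R^n$,
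$$a_t(\xi)\geq c\,t^{1+2ks}\,\vert\mathbb P_k\xi\vert^{2s}.$$
\end{prop}

\begin{proof}
By the Cayley-Hamilton theorem, $(B^T)^n = \sum_{j=0}^{n-1}\beta_j(B^T)^j$ for some real numbers $\beta_j$. The derivatives of $g(\alpha) = Q^{\frac12}e^{\alpha tB^T}\xi$ are $g^{(j)}(\alpha) = t^jQ^{\frac12}(B^T)^je^{\alpha tB^T}\xi$, so $g$ solves \eqref{eq:ode} with $b_j = \beta_jt^{n-j}$. Since $t\le1$, Lemma \ref{lem:ode} applies with $M = \max_j\vert\beta_j\vert$ and $p=2s$. In view of \eqref{eq:at}, it gives
\begin{equation}\label{eq:jets}
	a_t(\xi)\geq\frac{c_0t}2\max_{0\le j\le n-1}\big(t^j\vert Q^{\frac12}(B^T)^j\xi\vert\big)^{2s}.
\end{equation}
The columns of $\mathbb P_k$ lie in $V_k$, so by \eqref{eq:Vk} there are matrices $N_{k,j}$ such that $\mathbb P_k = \sum_{j=0}^kB^jQ^{\frac12}N_{k,j}$. Transposing this identity and using $t^k\le t^j$ for $j\le k$, we get
$$t^k\vert\mathbb P_k\xi\vert\le\sum_{j=0}^k\Vert N_{k,j}\Vert\ t^j\vert Q^{\frac12}(B^T)^j\xi\vert\le N\max_{0\le j\le n-1}t^j\vert Q^{\frac12}(B^T)^j\xi\vert,$$
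with $N = 1+\sum_{k,j}\Vert N_{k,j}\Vert$. By \eqref{eq:jets}, the proposition holds with $c = c_0/(2N^{2s})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $k\in\{0,\ldots,n-1\}$, $q>0$, $0<t\le1$ and $\xi\in\mathbb R^n$. With $L = 2^s\max(1,1/c)$, Proposition \ref{prop:symbol} gives
$$t^{1+2ks}\langle\mathbb P_k\xi\rangle^{2s}\le2^s\max\big(1,\,t^{1+2ks}\vert\mathbb P_k\xi\vert^{2s}\big)\le L\,(1+a_t(\xi)).$$
We raise this to the power $m = \frac q{2s}$, and apply to $y = 1+a_t(\xi)$ the inequality $y^m\le m^me^y$, which follows from $y/m\le e^{y/m}$. This yields
\begin{equation}\label{eq:mult}
	t^{q(\frac1{2s}+k)}\,\langle\mathbb P_k\xi\rangle^q\,e^{-a_t(\xi)}\le e\,\Big(\frac{Lq}{2s}\Big)^{\frac q{2s}}\le C^{1+q}\,q^{\frac q{2s}},
	\qquad C = \max\Big(e,\Big(\frac L{2s}\Big)^{\frac1{2s}}\Big).
\end{equation}
By Theorem \ref{thm:formula}, the Fourier transform of $\langle\mathbb P_kD_x\rangle^qe^{-t\mathcal P}u$ is $\langle\mathbb P_k\xi\rangle^qe^{-a_t}\,U_t\widehat u$. The estimate \eqref{eq:main} now follows from \eqref{eq:mult}, \eqref{eq:U} and the Plancherel theorem. \qed

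\begin{thebibliography}{99}

\bibitem{A} P. Alphonse, \emph{Description of the smoothing effects of semigroups generated by fractional Ornstein-Uhlenbeck operators and subelliptic estimates}, arXiv:2007.04593.

\bibitem{AB} P. Alphonse, J. Bernier, \emph{Smoothing properties of fractional Ornstein-Uhlenbeck semigroups and null-controllability}, Bull. Sci. Math. 165 (2020), 102914, arXiv:1810.02629.

\bibitem{BE} P. Borwein, T. Erd\'elyi, \emph{Pointwise Remez- and Nikolskii-type inequalities for exponential sums}, Math. Ann. 316 (2000), 39--60.

\bibitem{E} T. Erd\'elyi, \emph{Inequalities for exponential sums}, Sb. Math. 208 (2017), 433--464.

\bibitem{HMP} L. Huang, S. Menozzi, E. Priola, \emph{$L^p$ estimates for degenerate non-local Kolmogorov operators}, J. Math. Pures Appl. 121 (2019), 162--215, arXiv:1607.08718.

\bibitem{K} T. Kailath, \emph{Linear Systems}, Prentice-Hall, 1980.

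\bibitem{L} A. Lunardi, \emph{Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\mathbb R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 133--164.

\bibitem{M} F. Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272.

\bibitem{MX} Y. Morimoto, C.-J. Xu, \emph{Ultra-analytic effect of Cauchy problem for a class of kinetic equations}, J. Differential Equations 247 (2009), 596--617.

\bibitem{SY} T. I. Seidman, J. Yong, \emph{How violent are fast controls? II}, Math. Control Signals Systems 9 (1996), 327--340.

\bibitem{TZ} E. Tr\'elat, E. Zuazua, \emph{Two-term small-time spectral expansions for controllability Gramians}, arXiv:2609.37077.

\end{thebibliography}

\end{document}
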